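\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sign change of tunneling and chiral superfluidity of two-component bosons in a lin-angle-lin optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical work has shown that bosons with two degenerate ground states in a lin-angle-lin lattice have a ferromagnetic and an antiferromagnetic superfluid phase. The change between them is treated here analytically, with no adiabatic or tight-binding approximation. It is proved that the lowest band never becomes flat and that its minimum always travels through the interior of the Brillouin zone. At weak interaction a third, chiral superfluid therefore separates the other two. For red detuning the band inverts on a single curve, on which the intensity grows as $\theta^{-6}$ at small polarization angle $\theta$. For blue detuning the inversion point and the boundary of the antiferromagnetic phase are exactly the two band edges of a scalar Hill operator, and they grow as $\theta^{-4}$. The bandwidth left at this inversion is exponentially small and is obtained with its prefactor. In mean-field theory it terminates the narrow Mott region around the line of zero tunneling.
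\end{abstract}

\maketitle

The superfluid--Mott insulator transition in an optical lattice is governed by the ratio of the tunneling $J$ to the on-site repulsion $U$~\cite{Jaksch}. Krutitsky and Graham~\cite{KG} found numerically that $J$ can change sign when the lattice light couples two ground states. In their phase diagram a ferromagnetic (SF) and an antiferromagnetic (SA) superfluid are separated by a Mott region, which contains the line $J=0$ for any $U>0$ and is very narrow for blue detuning. This nearest-neighbour picture was retained in later work~\cite{Review}, and similar phases occur in other coupling schemes~\cite{LM}.

For blue detuning the same system is a dark-state lattice, whose adiabatic limit is well understood~\cite{Dark,KP}. Beyond that limit, calculations for a related $\Lambda$ scheme showed an apparently vanishing bandwidth, attributed to interference between dark and bright tunneling paths~\cite{Wang}. A two-dimensional band that narrows and turns over around an exact dark state was recently found numerically~\cite{Burba}. These works do not determine analytically where the band inverts or what remains of its dispersion. In this Letter we answer both questions for the model of Ref.~\cite{KG} and work out how its phase diagram changes.

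The atoms are coupled to two standing waves with Rabi frequencies $\Omega_0\cos(k_Lz\pm\theta/2)$ and detuning $\Delta$, where $0<\theta\le\pi/2$. We put $x=k_Lz$ and measure energies in units of the recoil energy $\hbar\omega_R$. A constant rotation of the spinor leaves the repulsion $\frac g2(\Psi^\dagger\Psi)^2$ unchanged and turns the one-body Hamiltonian of Ref.~\cite{KG} into
\begin{equation}
h=-\partial_x^2+Q\,uu^T,\qquad u=(c\cos x,\;s\sin x)^T,\qquad Q=8q=\frac{2\Omega_0^2}{\omega_R\Delta},
\label{h}
\end{equation}
with $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. The function $\rho=|u|^2$ obeys
\begin{equation}
s^2\le\rho\le c^2,\qquad \rho''=2-4\rho,\qquad \rho'^2=4\rho-4\rho^2-4c^2s^2 .
\label{rho}
\end{equation}
Let $E(k)$, $0\le k\le1$, be the lowest eigenvalue under the condition $\psi(x+\pi)=e^{i\pi k}\psi(x)$. The tunneling matrix element is $J=-\int_0^1E(k)\cos\pi k\,dk$. We call a point with $E(0)=E(1)$ an inversion point, and write $\simeq$ when the ratio of two sides tends to one. The following four statements will be proved.

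(A) The band $E(k)$ decreases strictly up to a unique minimum $k_*$ and increases strictly beyond it, and $k_*$ is continuous in $(\theta,q)$. The regions $k_*=0$ (SF) and $k_*=1$ (SA) are therefore separated by a region $0<k_*<1$, which we call chiral. It contains all inversion points and all points with $J=0$.

(B) For $q<0$ the inversion points form a single analytic curve, which starts at $(\theta,q)=(\pi/2,-3/4)$ and has exactly one point for each value $E(0)\le-2$. All points with $|q|\ge2c^4/s^6$ are SA. Along every sequence of chiral points with $q\to-\infty$, and in particular along $J=0$,
\begin{equation}
|q|\,\theta^6\to32\,\nu_*^2 .
\label{redlaw}
\end{equation}
Here $\nu_*\in(\frac13,\frac23)$ is the only value of $\nu$ for which the problem
\begin{equation}
\frac{d\phi}{d\alpha}=\frac{\nu\sin2(\alpha-\phi)}{2\sin^4\alpha},\qquad 0\le\phi\le\alpha,\qquad \phi(\pi/2)=\pi/4
\label{lim}
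\end{equation}
has a solution on $0<\alpha\le\pi/2$.

(C) For $q>0$ one has $E(1)=1$. Let $-Q_+<-Q_c$ be the lowest periodic and the lowest antiperiodic eigenvalue, for the period $\pi$, of the scalar operator
\begin{equation}
L=-\partial_x\,\frac1\rho\,\partial_x-\frac2{\rho^2}.
\label{L}
\end{equation}
At each $\theta$ the band inverts exactly once, at $Q=Q_c$. The SA region is exactly $Q\ge Q_+$, and the interval $Q_c\le Q<Q_+$ is chiral.

(D) As $\theta\to0$,
\begin{equation}
Q_c=\frac1{s^4}+\frac1{2s^2}+\frac9{16}+O(s^2),\qquad
Q_+-Q_c\simeq\frac{4}{\sqrt\pi\,s^3}\,e^{3/2-2/s^2}.
\label{Qc}
\end{equation}
If also $Q\simeq Q_c$, the second band lies above $4-o(1)$. With $t=(Q-Q_c)/(Q_+-Q_c)$, the lowest band is then, uniformly in $k$,
\begin{equation}
E(k)-1\simeq4W\cos^2\frac{\pi k}2\Big[t-\sin^2\frac{\pi k}2+o(1)\Big],\qquad
W=\frac{4s^2}{\pi^2}\,e^{3/2-2/s^2}.
\label{band}
\end{equation}
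Thus the bandwidth at the inversion is asymptotically $W$, and $\cos\pi k_*\to-t$ for $|t|\le1$.

We begin with the shape of the band. The $4\times4$ transfer matrix $M(E)$ over one period is real and symplectic. It follows, as is well known~\cite{BBK}, that
\[
F(E,X)=\frac{\det(M-z)}{4z^2},\qquad X=\tfrac12(z+z^{-1}),
\]
is a real monic quadratic polynomial in $X$. The function $F(E,\cos\pi k)$ vanishes precisely at the eigenvalues with quasimomentum $k$. For $E<-|Q|$ we can switch off $Q$ without meeting an eigenvalue and arrive at $(X-\cosh\pi\sqrt{-E})^2>0$. Hence $F(E,\cos\pi k)>0$ for all $E<E(k)$.

Suppose that $k_1<k_2<k_3$ and $E(k_2)>E>\max\{E(k_1),E(k_3)\}$. The band then takes the value $E$ on both sides of $k_2$. A monic quadratic is negative between its roots, so $F(E,\cos\pi k_2)<0$, which is a contradiction. Moreover, the band takes no value more than twice. It therefore has the shape stated in (A), and uniqueness of the minimum implies its continuity. Since $k_*=0$ gives $J>0$ and $E(0)<E(1)$, while $k_*=1$ gives the opposite inequalities, (A) follows.

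The name of the intermediate region comes from the effect of weak interactions. For $0<k_*<1$ the minimum is nondegenerate. Otherwise the Bloch functions at $\pm k_*$, which carry no current, would span all four solutions and the Wronskian form would vanish identically. To first order in $g$ the condensate is the combination $a_+\psi+a_-\psi^*$ with the smallest mean square density. For $|a_+|^2+|a_-|^2=1$ its density is
\[
|\psi|^2+2\,{\rm Re}\,(a_+a_-^*\,\psi^T\psi).
\]
The second term is orthogonal to the periodic first term, so it can only add to the mean square. Also $\psi^T\psi\not\equiv0$, because Eq.~(\ref{h}) with $Q\ne0$ has no solution proportional to $(1,\pm i)^T$. The choice $a_+a_-=0$ is therefore optimal, and strictly so for $k_*\ne\frac12$. The condensate selects one of the quasimomenta $\pm k_*$ and breaks time reversal. Such states are familiar from frustrated zig-zag lattices~\cite{Zigzag}, but here they are unavoidable.

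At $\theta=\pi/2$ a frame rotating with $u$ makes $h$ translation invariant. The lower branch is
\begin{equation}
E=l^2+1+2q-2\sqrt{l^2+q^2},\qquad l\in k-1+2\mathbb Z .
\label{helix}
\end{equation}
It gives $k_*=1-\sqrt{1-q^2}$ for $|q|<1$ and $k_*=1$ for $|q|\ge1$. The inversion is at $|q|=3/4$, where the bandwidth is $1/16$ and, for $q<0$, $E(0)=-2$.

We now take red detuning and put $\Lambda=-Q>0$. Only negative energies $E=-\kappa^2$ will be needed. The bright amplitude $f=u\cdot\psi$ of an eigenfunction satisfies $f=\Lambda u\cdot(\kappa^2-\partial_x^2)^{-1}(uf)$. In the Fourier basis the operator on the right has the quadratic form
\[
\frac\Lambda4\sum_{m\in k+2\mathbb Z}
\frac{|f_{m-1}|^2+|f_{m+1}|^2+2\cos\theta\,{\rm Re}\,f_{m-1}^*f_{m+1}}{m^2+\kappa^2}.
\]
For $\theta<\pi/2$ the Perron--Frobenius theorem shows that the lowest state is unique and has $f_n>0$. Consequently $\psi(-x)=\sigma_z\psi(x)^*$, and $\psi$ is real for $k=0,1$.

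Our tool is the matrix Riccati equation~\cite{Coppel}. Let the columns of $\Phi$ be two real solutions at energy $E$ with zero Wronskian, and let $p=\det\Phi>0$. Then $R=\Phi'\Phi^{-1}$ is symmetric and
\begin{equation}
R'+R^2=\kappa^2-\Lambda uu^T .
\label{ric}
\end{equation}
Write $u=\sqrt\rho\,(\cos\alpha,\sin\alpha)^T$. On $[0,\pi/2]$ the angle $\alpha$ grows from $0$ to $\pi/2$, with $\alpha'=cs/\rho$. Write also $R_{22}-R_{11}-2iR_{12}=De^{2i\phi}$. Then $D=r_+-r_-$ is the difference of the eigenvalues of $R$, and $(\cos\phi,\sin\phi)^T$ is the eigenvector of $r_-$. Since $p'=p\,{\rm tr}R$, the traceless part of Eq.~(\ref{ric}) becomes
\begin{equation}
\big(pDe^{2i\phi}\big)'=\Lambda p\rho\,e^{2i\alpha}.
\label{key}
\end{equation}

To find the inversion points, fix $E<0$ and let $\Lambda_j(\theta)$ be the coupling at which $E(j)=E$, for $j=0,1$. By the symmetry above, the corresponding states $\psi^j$ are ground states on $[0,\pi/2]$ with $\psi_1'=\psi_2=0$ at $x=0$. At $x=\pi/2$ they obey $\psi_1'=\psi_2=0$ for $j=0$ and $\psi_1=\psi_2'=0$ for $j=1$. The off-diagonal potential is negative on this interval, so these states are nondegenerate and have positive components. First-order perturbation theory gives
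\begin{equation}
cs\,\partial_\theta\ln\Lambda_j=s^2-\langle y_j\rangle_j,\qquad y_j=u_2\psi_2^j/f^j,
\label{HF}
\end{equation}
where $\langle\cdot\rangle_j$ is the average with weight $(f^j)^2$. Suppose that $\Lambda_0=\Lambda_1$ and take $\Phi=(\psi^0,\psi^1)$. We need three facts.

First, $y_1>y_0$. Indeed $p(\pi/2)>0$. If $p$ had a zero in $(0,\pi/2)$, a combination of the two states would vanish there, and its continuation by zero would be a ground state that is not positive. Hence $p>0$, which is the claim.

Second, $f^1/f^0$ increases. As $x\to0$ one has $pDe^{2i\phi}\to p'(0)$, which is positive because the two states are independent. Integration of Eq.~(\ref{key}) then gives $D>0$ and $0<\phi<\alpha$. Therefore
\[
f^0(f^1)'-f^1(f^0)'=p\det(u,\,u'+Ru)=p\big[cs+\tfrac12\rho D\sin2(\alpha-\phi)\big]>0 .
\]

Third, $y_1$ increases. Let $\chi$ be the polar angle of $\psi^1$. The function $|\psi^1|^2\chi'$ is nonnegative at both ends, and its derivative $\Lambda f^1\sqrt\rho\,|\psi^1|\sin(\chi-\alpha)$ has the sign of $\chi-\alpha$. On a maximal interval where the function is negative, $\chi-\alpha$ would decrease. The function could then only rise and afterwards fall between two zeros, and so could not be negative. Thus $\chi'\ge0$, and $u_2\psi^1_2/u_1\psi^1_1$ increases.

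Together these facts give $\langle y_1\rangle_1\ge\langle y_1\rangle_0>\langle y_0\rangle_0$. By Eq.~(\ref{HF}), $\ln(\Lambda_0/\Lambda_1)$ has a positive $\theta$ derivative at each of its zeros. It is negative at $\theta=0$, where the problem is scalar. By Eq.~(\ref{helix}) it is positive at $\theta=\pi/2$ exactly when $E<-2$. There is thus one zero for $E\le-2$ and none otherwise. The implicit function theorem shows that this zero is analytic in $E$.

Next consider any chiral point with $q<0$ and $\theta<\pi/2$. Let $E=E(k_*)$ be the bottom of the spectrum and take $\Phi=({\rm Re}\,\psi,{\rm Im}\,\psi)$. The Wronskian is proportional to $E'(k_*)=0$, and $p$ is periodic.

The determinant $p$ has no zeros. Otherwise there would be nonzero real combinations $\eta_j$ of the columns that vanish at $x_j=x_0+j\pi$, $j=0,1,2$, and a nontrivial relation $\sum c_j\eta_j=0$. The function $\sum c_j\eta_j\mathbf 1_{x>x_j}$ would be nonzero, continuous and compactly supported. Integration by parts and the vanishing Wronskian show that its mean energy is $E$. It would then be an eigenfunction of compact support, which is impossible. We may thus take $p>0$.

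The matrix $R$ is periodic, and $R(-x)=-\sigma_zR(x)\sigma_z$. Hence $R_{11}=R_{22}=0$ at $x=0$ and $x=\pi/2$. The entry $R_{12}$ must change sign, since otherwise $\Phi'=R\Phi$ would have a real Floquet multiplier by the Perron--Frobenius theorem. By Eq.~(\ref{key}), $pR_{12}$ decreases on $[0,\pi/2]$, so $R_{12}(0)>0>R_{12}(\pi/2)$. The real part of $pDe^{2i\phi}$ first rises and then falls between its zeros at the two ends. It follows that $D>0$, that $|\phi|\le\pi/4$, and that $\phi$ runs from $-\pi/4$ to $\pi/4$. For $\delta=\alpha-\phi$, Eq.~(\ref{key}) yields
\begin{equation}
\frac{d\delta}{d\alpha}=1-\frac A2\sin2\delta,\qquad A=\frac{\Lambda\rho^2}{csD},\qquad \delta(0)=\delta(\pi/2)=\frac\pi4 .
\label{delta}
\end{equation}
The levels $\delta=0$ and $\delta=\pi/2$ can only be crossed upwards, so $0<\delta<\pi/2$.

The eigenvalues of $R$ obey $r_\pm'+r_\pm^2=\kappa^2-\Lambda(u\cdot e_\pm)^2$, where $e_\pm$ are the unit eigenvectors. Evaluating this at their extrema gives $|r_\pm|\le\kappa$. Since $\kappa<c\sqrt\Lambda$, we obtain $A>\sqrt\Lambda\,s^3/2c^2$. If $A>2$ everywhere, $\delta$ falls below $\pi/4$ and cannot return. Chiral points therefore require $|q|<2c^4/s^6$. The complementary region is connected and is SA at $\theta=\pi/2$, so it is SA throughout.

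Now let $\Lambda\to\infty$ along chiral points. The last bound shows that $s\to0$, and we pass to a subsequence with $\sqrt\Lambda\,s^3/2\to\nu$. A Gaussian trial function gives $\kappa^2\ge\Lambda c^2-c\sqrt\Lambda$, so $\kappa^2\simeq\Lambda$. Because $|u\cdot e_+|\le s+1/\sqrt2$, the eigenvalue $r_+$, which is positive at $x=0$, remains positive up to $\pi/2$.

Within the distance $\ell=(s+1/\kappa)^{1/2}$ of $\pi/2$ one has $r_\pm'+r_\pm^2\simeq\kappa^2$, and $\kappa\ell\to\infty$. Forward integration gives $r_+\simeq\kappa$ on the last half of this interval. Backward integration from $r_-(\pi/2)=-r_+(\pi/2)$ gives $r_-\simeq-\kappa$ there. Any fixed range $\alpha\ge\alpha_0>0$ lies within $O(s)$ of $\pi/2$, and on it $\rho\simeq s^2/\sin^2\alpha$. Hence $A\to\nu/\sin^4\alpha$ locally uniformly.

The angle $\phi$ thus converges to a nondecreasing solution of the differential equation in (\ref{lim}), with $-\pi/4\le\phi\le\alpha$ and $\phi(\pi/2)=\pi/4$. The bound $\phi\le\alpha$ excludes $\nu=0$. Integrability at $\alpha=0$ then forces $\phi(0^+)=0$, so the limit solves (\ref{lim}).

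Suppose that (\ref{lim}) had solutions $\phi_1,\phi_2$ with $\nu_1<\nu_2$. Their difference $\phi_1-\phi_2$ has negative slope at each zero, so it is positive for $\alpha<\pi/2$. For $\alpha<\pi/4$ it is also decreasing, because $\sin2(\alpha-\phi_2)>\sin2(\alpha-\phi_1)$ there. It cannot then vanish at $\alpha=0$, a contradiction. Chiral points exist for every $q\le-1$, since $k_*=0$ at $\theta=0$ and $k_*=1$ at $\theta=\pi/2$. Hence $\nu_*$ exists and is unique, and Eq.~(\ref{redlaw}) follows.

The same comparison works when $\nu$ depends on $\tau=\cot\alpha$. The function $\cot\phi=\tau+2/(2+\tau+\tau^2)$ solves (\ref{lim}) with
\[
\nu(\tau)=\frac{2+5\tau^2+2\tau^3+\tau^4}{4+6\tau+6\tau^2+2\tau^3+2\tau^4},
\]
which lies strictly between $1/3$ and $2/3$ for $\tau\ge0$. This completes the proof of (B).

For blue detuning we start from the known exact dark state~\cite{Dark,Aspect}
\[
v=(s\sin x,\,-c\cos x)^T,\qquad u\cdot v=0,\qquad v''=-v,\qquad |v|^2=\rho .
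\]
At $k=1$ the kinetic energy is at least $1$, so $v$ is a ground state and $E(1)=1$. The new observation is that at this energy the whole two-component problem reduces to a scalar one.

Let $k<1$ and $h\psi=\psi$, and write $\psi=(fu+dv)/\rho$. Projecting $\psi''+\psi=Qfu$ on $v$ and on $u$ gives
\begin{equation}
\Big[\rho\Big(\frac d\rho\Big)'-\frac{2cs}\rho f\Big]'=0,\qquad
\Big[f'-\frac{\rho'}\rho f+\frac{2cs}\rho d\Big]'=Q\rho f .
\label{proj}
\end{equation}
The first bracket is constant and has the Bloch multiplier $-e^{i\pi k}\ne1$, so it vanishes. We eliminate $(d/\rho)'$ from the second equation and use $(\rho'/\rho)'=4c^2s^2/\rho^2-2/\rho$, which follows from Eq.~(\ref{rho}). The result is
\begin{equation}
Lf=-Qf,\qquad f(x+\pi)=-e^{i\pi k}f(x).
\label{SL}
\end{equation}
Conversely, each solution of Eq.~(\ref{SL}) determines a unique $d$ with the same multiplier, and hence a solution of $h\psi=\psi$.

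As a function of $Q$, $E(k)$ is concave and nondecreasing, and it starts at $k^2<1$. For $Q\to\infty$ it tends to the minimum energy of states $\psi=\chi v$. For these states
\[
\int\big(|\psi'|^2-|\psi|^2\big)\,dx=\int\rho|\chi'|^2dx ,
\]
and $\chi$ cannot be constant, so the limit exceeds $1$. Thus $E(k)$ crosses $1$ exactly once, at a coupling $Q(k)$ beyond which all eigenvalues exceed $1$. It follows that $-Q(k)$ is the lowest eigenvalue of Eq.~(\ref{SL}).

The lowest band of a scalar periodic Sturm--Liouville operator increases strictly from its periodic to its antiperiodic edge~\cite{Eastham}. Hence $Q(k)$ increases strictly from $Q(0)=Q_c$ to $Q(1^-)=Q_+$. Since $E(k)-1$ has the sign of $Q-Q(k)$, (C) follows. At $\theta=\pi/2$ one finds $Q_c=6$ and $Q_+=8$, in agreement with Eq.~(\ref{helix}).

To treat small angles we put $\xi=x-\pi/2$ and $b=\sqrt{\cos\theta}$, so that $\rho=c^2-b^2\cos^2\xi$. Define
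\[
w=e^{a\cos\xi}\cos\frac\xi2,\qquad a=\frac{b(b+\beta)}{2s^2},\qquad \beta=\frac{1+s^2}c .
\]
Direct differentiation gives the exact identity
\begin{equation}
Lw=-{\cal Q}(\xi)\,w,\qquad
{\cal Q}(\xi)=\frac{(b+\beta)^2}{4s^4}+\frac{\beta}{2c\,(c+b\cos\xi)^2}.
\label{quasi}
\end{equation}
On $0\le\xi\le\pi/2$ the function ${\cal Q}$ varies only by $O(1)$. Expansion in $s$ gives
\[
a=s^{-2}-\tfrac34+O(s^2),\qquad {\cal Q}(0)=s^{-4}+\tfrac12s^{-2}+\tfrac9{16}+O(s^2).
\]

Take $Q={\cal Q}(0)+O(1)$ and set $f=wy$. The equation $Lf=-Qf$ becomes $(w^2y'/\rho)'=(Q-{\cal Q})w^2y$, or
\begin{equation}
y(\xi)=y_0(\xi)+\int_\xi^{\pi/2}\big[I(\xi)-I(\eta)\big]\,(Q-{\cal Q})\,w^2y\,d\eta,\qquad
I(\xi)=\int_\xi^{\pi/2}\frac{\rho}{w^2}\,d\zeta .
\label{volt}
\end{equation}
The choice $y_0=I/I(0)$ gives a solution $f_D$ that vanishes at $\pi/2$. The choice $y_0=2-(2a+1)I/2c^2$ gives a solution $f_N$ whose derivative vanishes there. Laplace's method gives $I(0)\simeq1/a$. Both functions $y_0$ are therefore bounded and tend to $1$ on $[0,\pi/4]$. The kernel is small, because
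\[
0\le[I(\xi)-I(\eta)]\,w^2(\eta)\le\int_0^\eta e^{-2a(\eta-\zeta)^2/\pi}d\zeta=O(a^{-1/2}).
\]
Iteration gives $y\simeq y_0$ uniformly; in the first case one uses that $y_0$ decreases. Thus $f_N$ and $f_D$ are positive and $O(w)$, and both are $\simeq w$ on $[0,\pi/4]$. At the end point, $f_N=\sqrt2$ and $f_D'\simeq-\sqrt2\,a$.

Integration of the equation for $y$ shows that $f'(0)=0$ when $\int_0^{\pi/2}(Q-{\cal Q})w^2y\,d\xi$ equals a boundary term of size $O(a)$. The weight $w^2y$ has total mass $\simeq\frac12\sqrt{\pi/a}\,e^{2a}$ and mean square width $O(1/a)$. For each of the two solutions there is therefore a root $Q={\cal Q}(0)+O(s^2)$.

The logarithmic derivatives $m_{N,D}=f'_{N,D}(0)/f_{N,D}(0)$ satisfy $\partial_Qm=-s^2\int_0^{\pi/2} f^2d\xi/f(0)^2$. These two slopes are asymptotically equal and constant. The function
\begin{equation}
f=e^{i\pi k/2}\Big[\cos\frac{\pi k}2\,\frac{f_D}{f_D(0)}-i\sin\frac{\pi k}2\,\frac{f_N}{f_N(0)}\Big],\qquad f(-\xi)=f(\xi)^*,
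\label{bloch}
\end{equation}
solves Eq.~(\ref{SL}) if $m_D\cos^2(\pi k/2)+m_N\sin^2(\pi k/2)=0$. This branch starts at the positive periodic solution, so it is the lowest band of $L$. The two roots are thus $Q_+$ and $Q_c$, and
\begin{equation}
Q(k)=Q_c+(Q_+-Q_c)\big[\sin^2(\pi k/2)+o(1)\big].
\label{Qk}
\end{equation}
As in Herring's treatment of tunnel splittings~\cite{Herring}, we apply Green's identity to $f_N$ at $Q_+$ and $f_D$ at $Q_c$:
\[
(Q_+-Q_c)\int_0^{\pi/2}f_Nf_D\,d\xi=-\frac{f_Nf_D'}{c^2}\Big|_{\pi/2}\simeq2a .
\]
Hence $Q_+-Q_c\simeq4a^{3/2}e^{-2a}/\sqrt\pi$, which proves Eq.~(\ref{Qc}).

We next bound the second band for $Q\simeq s^{-4}$. Normalized Bloch functions of bounded energy are uniformly H\"older continuous with exponent $1/2$, and they satisfy $\int|u\cdot\psi|^2d\xi=O(s^4)$. Restricting this integral to $|\xi|\le s$, where $u=(-c\sin\xi,s\cos\xi)^T$, gives $s^3|\psi|^2_{\xi=0}=O(s^4)$. Every limit of such functions as $s\to0$ therefore has $\psi_1\equiv0$ and vanishes at $\xi=0$. The kinetic energy in a box of length $\pi$ has the levels $1,4,\dots$. Compactness and the min--max principle then put the second band above $4-o(1)$, uniformly in $k$.

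It remains to convert couplings into energies. At $Q=Q(k)$ one has $\partial_QE=\int|f|^2/\int|\psi|^2$, with $\psi=-Q(-\partial_x^2-1)^{-1}(uf)$. The function (\ref{bloch}) is $O(w/w(0))$ and tends to $e^{-\xi^2/2s^2}$ on the scale $\xi\sim s$. Hence $\int|f|^2\simeq\sqrt\pi\,s$. The Fourier integrals $\int uf\,e^{-im\xi}d\xi$ over a cell are uniformly $O(s^2)$, and for bounded $m$ they equal $s^2[(0,\sqrt{2\pi})^T+o(1)]$. We use Parseval's identity, dominated convergence and the sum
\[
\sum_{m\in k+2\mathbb Z}\frac1{(m^2-1)^2}=\frac{\pi^2}{8\cos^2(\pi k/2)} .
\]
They give $\int|\psi|^2\simeq\pi^2/[4s^4\cos^2(\pi k/2)]$, and so, uniformly in $k<1$,
\begin{equation}
\partial_QE\simeq4\pi^{-3/2}s^5\cos^2(\pi k/2).
\label{slope}
\end{equation}

This slope holds throughout $Q\simeq Q_c$. In that range concavity gives $E\le2$, while all higher levels exceed $3$. With $V=uu^T$ and $h\ge QV$, second-order perturbation theory gives
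\[
0\le-\partial_Q^2E\le6\langle V\psi|h^{-1}|V\psi\rangle\le6\,\partial_QE/Q
\]
for normalized $\psi$. The slope therefore changes only by a factor $1+o(1)$. Integrating Eq.~(\ref{slope}) from $Q(k)$ to $Q$ and inserting Eq.~(\ref{Qk}) yields Eq.~(\ref{band}). This completes the proof of (D).

Finally we return to the Mott transition. Here we use the approximations of Ref.~\cite{KG}, namely one band, on-site repulsion and mean-field theory~\cite{MF}, but keep tunneling of all ranges. Let $\bar E=\int_0^1E(k)\,dk$ be the origin of the chemical potential $\mu$. In the Mott state with $n$ atoms per site, the linearized equation for the order parameter $\varphi_k$ is
\[
\varphi_k=\Big[\frac{n+1}{nU-\mu}+\frac n{\mu-(n-1)U}\Big]\big[\bar E-E(k)\big]\varphi_k .
\]
The instability sets in at $k_*$, so $2|J|$ is replaced by ${\cal D}=\bar E-E(k_*)$. The $n$th lobe exists only if
\begin{equation}
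{\cal D}<\big(2n+1-2\sqrt{n^2+n}\big)\,U .
\label{mott}
\end{equation}
By (A), ${\cal D}$ never vanishes. The line $J=0$ therefore leaves the mean-field Mott phase when $U$ is small enough. For blue detuning and small $\theta$, Eq.~(\ref{band}) gives
\[
{\cal D}\simeq W\big(t^2+\tfrac12\big)\quad(|t|\le1),\qquad
{\cal D}\simeq W\big(2|t|-\tfrac12\big)\quad(|t|\ge1).
\]
For $n=1$ and $W\ll U\ll s$ the Mott region has the width $(3-2\sqrt2)\pi^{3/2}U/8s^5$ in $q$. As $\theta$ grows, it ends in a tip at $W\simeq2(3-2\sqrt2)U$, surrounded by the chiral superfluid. As an estimate, the parameters of Ref.~\cite{KG} correspond to $U$ of order $10^{-3}$. The leading term $W$ is about $3\times10^{-7}$ at $45^\circ$, whereas the exact width at $90^\circ$ is $1/16$, so the tip should lie between these angles.

Statements (A)--(D) are rigorous results for the continuum Hamiltonian (\ref{h}). The selection of a chirality holds to first order in $g$, and Eq.~(\ref{mott}) is a mean-field result. One-dimensional fluctuations will shift these boundaries, especially where the effective mass diverges~\cite{Zigzag}. We have not shown that the chiral region is a single strip at all intensities.

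In summary, the sign change of tunneling in the lin-angle-lin lattice has been determined analytically for both signs of the detuning. We found that (i) it always takes place inside a chiral region, which separates the ferromagnetic from the antiferromagnetic one; (ii) the band inverts on a single curve for each sign of the detuning, with $|q|\propto\theta^{-6}$ for red and $q\simeq2\theta^{-4}$ for blue detuning; and (iii) for blue detuning the inverting band is isolated and exponentially narrow at small angles. Its residual width sets the mean-field interaction threshold for the Mott phase.

\begin{thebibliography}{99}

\bibitem{Jaksch} D. Jaksch {\it et al.}, Phys. Rev. Lett. {\bf 81}, 3108 (1998); M. Greiner {\it et al.}, Nature {\bf 415}, 39 (2002).

\bibitem{KG} K. V. Krutitsky and R. Graham, Phys. Rev. Lett. {\bf 91}, 240406 (2003), arXiv:cond-mat/0307287.

\bibitem{Review} K. V. Krutitsky and R. Graham, arXiv:cond-mat/0409122; K. V. Krutitsky, Phys. Rep. {\bf 607}, 1 (2016), Sec.~12.5.

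\bibitem{LM} J. Larson and J.-P. Martikainen, arXiv:0808.3891 and arXiv:0811.4147.

\bibitem{Dark} R. Dum and M. Olshanii, Phys. Rev. Lett. {\bf 76}, 1788 (1996); P. M. Visser and G. Nienhuis, Phys. Rev. A {\bf 57}, 4581 (1998).

\bibitem{KP} M. \L\k{a}cki, M. A. Baranov, H. Pichler, and P. Zoller, Phys. Rev. Lett. {\bf 117}, 233001 (2016); F. Jendrzejewski {\it et al.}, Phys. Rev. A {\bf 94}, 063422 (2016).

\bibitem{Wang} Y. Wang {\it et al.}, Phys. Rev. Lett. {\bf 120}, 083601 (2018), and its Supplemental Material.

\bibitem{Burba} D. Burba, D. Borodinas, and G. Juzeli\=unas, arXiv:2606.00207.

\bibitem{BBK} A. Badanin, J. Br\"uning, and E. Korotyaev, arXiv:math/0508567; D. Chelkak and E. Korotyaev, arXiv:math/0508568. These papers also show that gap edges of matrix Hill operators need not be periodic or antiperiodic eigenvalues.

\bibitem{Zigzag} S. Greschner, L. Santos, and T. Vekua, arXiv:1202.5386. For chiral superfluidity in a state-dependent dark-state lattice see D. Burba {\it et al.}, arXiv:2603.04498.

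\bibitem{Coppel} W. A. Coppel, {\it Disconjugacy} (Springer, Berlin, 1971).

\bibitem{Aspect} A. Aspect {\it et al.}, Phys. Rev. Lett. {\bf 61}, 826 (1988).

\bibitem{Eastham} M. S. P. Eastham, {\it The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973), Chap.~2.

\bibitem{Herring} C. Herring, Rev. Mod. Phys. {\bf 34}, 631 (1962).

\bibitem{MF} D. van Oosten, P. van der Straten, and H. T. C. Stoof, Phys. Rev. A {\bf 63}, 053601 (2001).

\end{thebibliography}

\end{document}
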